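\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{Z}_{\ge0}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ev}{\varepsilon}
\newcommand{\Sa}{\widetilde{S}_n}

\begin{document}

\title{Positivity of Demazure Dimensions at Real Weights in Type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dimension of a Demazure module is a polynomial in the highest weight. We prove, in finite and affine type $A$ and for every Weyl group element, that this polynomial is positive at each real dominant weight with at most two non-integral coordinates. In particular, the Hilbert polynomial of a Schubert variety in a two-step flag manifold or in the affine Grassmannian has no nonnegative real zero. In finite type this is predicted by the Ehrhart positivity conjecture of Alexandersson and Alhajjar, which we do not settle. The proof expands every Demazure dimension positively in a finite family of polynomials built from one determinant. The coefficients come from the Perron vector of a deformed exclusion process on a ring.
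\end{abstract}

\maketitle

\section{Introduction}

\subsection{Ehrhart positivity of Demazure modules}
For $w\in S_n$ and a dominant weight $\la$ of $GL_n$, let $f_w(\la)$ be the dimension of the Demazure module $V_w(\la)$. It is the value of a key polynomial at $(1,\dotsc,1)$, and $t\mapsto f_w(t\la)$ is the Hilbert polynomial of the Schubert variety $X_w$. Alexandersson and Alhajjar \cite{AA} conjectured that this polynomial has nonnegative coefficients.

For the longest element the conjecture follows from Weyl's dimension formula. Ferroni, Morales, and Panova \cite{FMP} proved that order polynomials of skew shapes have nonnegative coefficients. This covers every $w$ when $\la$ is a multiple of a fundamental weight, that is, all Schubert varieties in Grassmannians. Jochemko and Menon \cite{JM} extended the method to a class of marked order polytopes which includes the skew Gelfand--Tsetlin polytopes.

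These results concern a single polytope. In general, $f_w(\la)$ counts lattice points in a union of faces of a Gelfand--Tsetlin polytope, and passing from the faces to their union introduces signs. This already happens for two-step flag manifolds. To our knowledge, even the first consequence of the conjecture, namely that $f_w(t\la)>0$ for all real $t\ge0$, had not been proved in that case.

We prove this consequence for all two-step flag manifolds. More generally, Theorem \ref{T:main} states that $f_w(\la)>0$ for every $w$ and every real dominant weight $\la$ with at most two non-integral coordinates in the basis of fundamental weights. The remaining coordinates are arbitrary nonnegative integers. The theorem holds equally for the affine Lie algebra $\widehat{\mathfrak{sl}}_n$, so it applies to all Schubert varieties in the affine Grassmannian of $SL_n$.

\subsection{Outline of the proof}
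The $K$-theoretic Chevalley formula for dominant weights removes the integral part of $\la$. It is due to Pittie and Ram \cite{PR} in finite type, and to Lenart and Shimozono \cite{LS} in the Kac--Moody setting.

To treat the fractional part, we let the affine Demazure operators act on the coinvariant algebra at a real level $\ell\ge0$. This is needed even when $w\in S_n$. We construct $n!$ linear functionals which these operators carry into one another, up to positive scalars. Evaluation at $(1,\dotsc,1)$ is an eigenfunctional for the sum of the operators, and the Perron--Frobenius theorem shows that it is a positive combination of our functionals. At a weight supported on two nodes each functional is a single determinant. When both coordinates are less than $1$, a rescaling makes its matrix diagonally dominant.

Several ingredients have earlier sources. At level zero our nonnegative matrix describes the multispecies exclusion process on a ring \cite{FM}, which Lam \cite{La} related to reduced words in the affine Weyl group. Rietsch \cite{Ri} used the Perron--Frobenius theorem to obtain positive values of Schubert classes in quantum cohomology. The rotation operator is familiar from nonsymmetric Macdonald polynomials and their relation to Demazure characters \cite{Sa}. The product $\prod_{i<j}(1-x_i/x_j)$ and the truncation to nonnegative exponents occur in \cite{FL,BMP}.

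\subsection{Further consequences and examples}
Demazure operators may be applied to a monomial with real exponents, and the result is an analytic function on the positive orthant. We deduce from the main theorem that this function is nonnegative, under the same hypothesis on the exponents. We also note that the Chevalley formula and \cite{FMP} give nonnegative coefficients along each fundamental weight, starting from any integral dominant weight.

We conclude with the expansions for $n=2$ and $n=3$, and with an example showing that the main theorem fails in indefinite type.

\subsection{What remains open}
Our result falls short of the conjecture in \cite{AA} in two ways. It concerns values and not coefficients, and it allows only two non-integral coordinates. The positive expansion holds for all real weights. The restriction on the weight enters only when we prove that its terms are positive.

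\section{Demazure operators at a real level}

\subsection{The coinvariant algebra}
Fix $n\ge2$ and write $[n]=\{1,\dotsc,n\}$. The Demazure operators on Laurent polynomials in $x_1,\dotsc,x_n$ are
\[
\pi_i h=\frac{x_i h-x_{i+1}s_ih}{x_i-x_{i+1}}\qquad(1\le i\le n-1).
\]
They are idempotent and satisfy the braid relations, so $\pi_u$ is defined for $u\in S_n$. We have $\pi_u\pi_i=\pi_{us_i}$ if $u(i)<u(i+1)$, and $\pi_u\pi_i=\pi_u$ otherwise.

Let $A$ be the quotient of $\R[x_1^{\pm1},\dotsc,x_n^{\pm1}]$ by the ideal generated by the elements $e_r(x)-\binom nr$ for $r\in[n]$, where $e_r$ is the elementary symmetric polynomial. This is the coinvariant algebra in the variables $x_i-1$. It has dimension $n!$, and it is spanned by the monomials in $x_1,\dotsc,x_{n-1}$ with nonnegative exponents. The operators $\pi_i$ act on $A$. Let $\ev:A\to\R$ be evaluation at $(1,\dotsc,1)$.

\begin{lem}\label{L:basis}
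The functionals $\ev\pi_u$, for $u\in S_n$, form a basis of $A^*$.
\end{lem}
\begin{proof}
Grade $A$ by degree in the $x_i-1$. We have $\pi_i=\partial_i\circ x_i$, where the divided difference $\partial_i$ has degree $-1$. If $u$ has length $d$, then $\ev\pi_u$ vanishes in degrees above $d$ and agrees with $\ev\partial_u$ in degree $d$. Its values on the Schubert polynomials in the $x_i-1$ therefore form a unitriangular matrix.
\end{proof}

\subsection{The dimension polynomials}
The elements $x_i-1$ are nilpotent in $A$. Hence $x^\la=\exp(\sum_i\la_i\log x_i)\in A$ is defined for $\la\in\R^n$ and is polynomial in $\la$. It is unchanged when a constant is added to all the $\la_i$.

For a real number $\ell$, called the \emph{level}, define operators on $A$ by
\begin{equation}\label{E:tau}
(\tau h)(x_1,\dotsc,x_n)=x_1^\ell\,h(x_2,\dotsc,x_n,x_1),\qquad \pi_0=\tau\pi_{n-1}\tau^{-1}.
\end{equation}
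Thus $\tau x^\la=x^{(\la_n+\ell,\la_1,\dotsc,\la_{n-1})}$, and $\pi_{i+1}\tau=\tau\pi_i$ for $1\le i\le n-2$.

Let $\La_0,\dotsc,\La_{n-1}$ be the fundamental weights of $\widehat{\mathfrak{sl}}_n$, and let $\Sa$ be its Weyl group. A \emph{real weight} is a sum $\La=\sum_k a_k\La_k$ with \emph{coordinates} $a_k\in\R$. It is \emph{dominant} if all $a_k\ge0$. Put $\ell=\sum_k a_k$, and choose $\la\in\R^n$ with $\la_i-\la_{i+1}=a_i$ for $1\le i\le n-1$. Then $a_0=\ell-\la_1+\la_n$. For a reduced decomposition $w=s_{i_1}\dotsm s_{i_d}$ in $\Sa$, define
\begin{equation}\label{E:f}
f_w(\La)=\ev(\pi_{i_1}\dotsm\pi_{i_d}\,x^\la).
\end{equation}

This is a polynomial in $a_0,\dotsc,a_{n-1}$. At an integral level, $\pi_0$ is the Demazure operator of the affine node with $e^\delta$ set to $1$. So the Demazure character formula \cite[Chapter 8]{Ku} gives $f_w(\La)=\dim V_w(\La)$ for integral dominant $\La$. In particular $f_w$ does not depend on the decomposition. For $w\in S_n$ it does not depend on $a_0$, and it is the polynomial $f_w(\la)$ of the introduction.

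\begin{lem}\label{L:eigen}
We have $\ev\circ(\pi_0+\pi_1+\dotsb+\pi_{n-1})=(n+\ell)\,\ev$.
\end{lem}
\begin{proof}
For $\la\in\Z^n$ and $i\ge1$ we have $\ev(\pi_ix^\la)=\la_i-\la_{i+1}+1$. Since $\ev\tau=\ev$, we also have $\ev(\pi_0x^\la)=\ell-\la_1+\la_n+1$. Now add these equations.
\end{proof}

\subsection{The Chevalley formula}
Let $D_w$ denote the Demazure operator on the group ring of the affine weight lattice. For an integral dominant weight $\mu$ there is an identity of operators
\begin{equation}\label{E:chev}
D_w\,e^\mu=\sum_p e^{p(1)}D_{\mathrm{dn}(w,p)}.
\end{equation}
Here $p$ runs over the finite nonempty set of Lakshmibai--Seshadri paths of shape $\mu$ whose initial direction is at most the coset of $w$, and $\mathrm{dn}(w,p)\le w$ is an iterated Deodhar lift. This is the second formula of \cite[Theorem 3.2]{LS}, after applying the involution in \cite[Remark 3.3]{LS}. For finite type see also \cite{PR}.

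Apply \eqref{E:chev} to $e^\La$ with $\La$ integral dominant, and send every exponential to $1$. Both sides become polynomials in $\La$, so we obtain the following.

\begin{lem}\label{L:chev}
For $w\in\Sa$ and an integral dominant weight $\mu$, there are nonnegative integers $c_v$, not all zero, such that
\[
f_w(\La+\mu)=\sum_{v\le w}c_v\,f_v(\La)\qquad\text{for all real weights $\La$.}
\]
\end{lem}

\section{The positivity theorem}

\subsection{The main result}

\begin{thm}\label{T:main}
Let $\La$ be a real dominant weight with at most two non-integral coordinates. Then $f_w(\La)>0$ for all $w\in\Sa$.

In particular, let $\la_1\ge\dotsb\ge\la_n$ be real numbers such that at most two of the differences $\la_i-\la_{i+1}$ are not integers. Then $f_w(\la)>0$ for all $w\in S_n$.
\end{thm}

\begin{cor}\label{C:hilbert}
Let $X$ be a Schubert variety in a two-step flag manifold of $GL_n$, or in the affine Grassmannian of $SL_n$. For every ample line bundle $L$ on the ambient space, the polynomial $t\mapsto\chi(X,L^{\otimes t})$ is positive on $[0,\infty)$.
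\end{cor}

The theorem rests on three propositions. To state them, assume from now on that $\ell\ge0$, and write $(y)_r=y(y+1)\dotsm(y+r-1)$. For $i\in[n]$ define
\begin{equation}\label{E:R}
R_i(y)=\frac{(y+1)_{i-1}\,(\ell-y+1)_{n-i}}{(1)_{i-1}\,(\ell+1)_{n-i}},\qquad \gamma_i=R_i(\ell).
\end{equation}
Each $R_i$ has degree $n-1$, satisfies $R_i(0)=1$, and vanishes at $-1,\dotsc,-(i-1)$. The numbers $\gamma_i$ are positive, and they all equal $1$ when $\ell=0$.

For $J=\{j_1<\dotsb<j_m\}\subseteq[n]$, define a linear functional on Laurent polynomials in $x_1,\dotsc,x_m$ by
\begin{equation}\label{E:Phi}
\Phi_J(x^\mu)=\det\bigl(R_{j_p}(\mu_p+q-p)\bigr)_{p,q=1}^m .
\end{equation}
Write $\Phi=\Phi_{[n]}$. We have $\Phi(1)=1$, since the matrix is unitriangular when $\mu=0$. Lemma \ref{L:descend} below shows that $\Phi$ descends to $A$. Set
\[
\Phi_u=\Phi\circ\pi_u\in A^*\qquad(u\in S_n).
\]
Let $c=s_1s_2\dotsm s_{n-1}$, so that $uc=(u(2),\dotsc,u(n),u(1))$ in one-line notation.

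\begin{prop}\label{P:rotate}
For $u\in S_n$ we have $\Phi_u\circ\tau=\gamma_{u(1)}\,\Phi_{uc}$.
\end{prop}

\begin{prop}\label{P:perron}
There are positive numbers $P_u(\ell)$ with sum $1$ such that
\[
\ev=\sum_{u\in S_n}P_u(\ell)\,\Phi_u .
\]
\end{prop}

\begin{prop}\label{P:det}
Let $1\le m\le n-1$, let $a,b\in[0,1)$, and let $\ell=a+b$. Then $\Phi_u(x_1^b\dotsm x_m^b)>0$ for all $u\in S_n$.
\end{prop}

Granting these propositions, we deduce the theorem.

\begin{proof}[Proof of Theorem \ref{T:main}]
By Lemma \ref{L:chev} we may assume that $\La=a\La_k+b\La_{k+m}$, where $a,b\in[0,1)$ and $0\le k<k+m\le n-1$. The level is $\ell=a+b$. We may take $\la$ to consist of $k$ entries $\ell$, followed by $m$ entries $b$, followed by zeros. Then
\[
x^\la=\tau^k(x_1^b\dotsm x_m^b).
\]

Let $\mathcal C$ be the set of combinations of the $\Phi_u$ with nonnegative coefficients, not all zero. It is stable under composition on the right with $\pi_1,\dotsc,\pi_{n-1}$. By Proposition \ref{P:rotate} it is stable under $\tau^{\pm1}$, and hence under $\pi_0$. By Proposition \ref{P:perron} it contains $\ev$. Therefore it contains $\ev\,\pi_{i_1}\dotsm\pi_{i_d}\tau^k$. This functional is positive on $x_1^b\dotsm x_m^b$ by Proposition \ref{P:det}, and its value there is $f_w(\La)$.

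For the second assertion, take $a_0=0$.
\end{proof}

The rest of this section proves the three propositions.

\subsection{Deleting a variable}

\begin{lem}\label{L:descend}
The functional $\Phi$ descends to $A$. As $\ell\to\infty$ it tends to $\ev$.
\end{lem}
\begin{proof}
Let $E$ be the space of polynomials in $y$ of degree less than $n$. Let $T$ be the shift $g(y)\mapsto g(y+1)$, which is unipotent on $E$. The number $\Phi(x^\mu)$ is the value of the alternating form $\det(g_p(q))_{p,q=1}^n$ at the elements $g_p(y)=R_p(y+\mu_p-p)$ of $E$. Multiplying $x^\mu$ by $x_p$ replaces $g_p$ with $Tg_p$. Hence
\[
\Phi\Bigl(x^\mu\prod_{p=1}^n(1+zx_p)\Bigr)=\det(1+zT)\,\Phi(x^\mu)=(1+z)^n\,\Phi(x^\mu),
\]
which proves the first claim.

As $\ell\to\infty$, the polynomial $R_i(y)$ tends to $\binom{y+i-1}{i-1}$. In the limit $g_p$ has degree $p-1$, with leading coefficient independent of $\mu$. So the limiting determinant is independent of $\mu$, and it equals $1$.
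\end{proof}

Put
\[
\Delta_m=\prod_{1\le p<q\le m}(1-x_p/x_q)=\det(x_p^{\,q-p})_{p,q=1}^m .
\]
For a Laurent polynomial $g$, let $g_{\ge0}$ be the sum of its terms in which all exponents are nonnegative.

\begin{lem}\label{L:truncate}
Let $h$ be a Laurent polynomial in $x_1,\dotsc,x_{m-1}$, and let $1\le p\le m$. Then
\[
(\Delta_m\,\pi_p\pi_{p+1}\dotsm\pi_{m-1}h)_{\ge0}
=(\Delta_{m-1}h)_{\ge0}(x_1,\dotsc,x_{p-1},x_{p+1},\dotsc,x_m).
\]
\end{lem}
\begin{proof}
The case $p=m$ holds because $\Delta_m/\Delta_{m-1}$ is $1$ plus terms with negative powers of $x_m$. By descending induction on $p$, it suffices to prove the following. Let $f$ be a Laurent polynomial in $m$ variables, and put $g=\Delta_mf$ and $G=\Delta_m\pi_pf$. If $g_{\ge0}$ does not involve $x_{p+1}$, then $G_{\ge0}=s_p(g_{\ge0})$.

Let $y=x_p/x_{p+1}$. Since $\Delta_m/(1-y)$ is invariant under $s_p$, we have
\begin{equation}\label{E:Gg}
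(1-y)\,G=-y\,(g+s_pg).
\end{equation}
Fix an integer $d\ge0$ and a monomial with nonnegative exponents in the variables other than $x_p,x_{p+1}$. Let $g_t$ and $G_t$ be the coefficients in $g$ and $G$ of this monomial times $x_p^tx_{p+1}^{d-t}$. Then \eqref{E:Gg} gives
\[
G_t=-\sum_{r<t}g_r-\sum_{r>d-t}g_r .
\]
We have $\sum_r g_r=0$, because $1-y$ divides $g$. By hypothesis, $g_r=0$ for $0\le r<d$. It follows that $G_0=g_d$, and that $G_t=0$ for $1\le t\le d$. This proves the claim.
\end{proof}

\begin{lem}\label{L:delete}
Let $J=\{j_1<\dotsb<j_m\}$ and $1\le p\le m$. For a polynomial $h$ in $x_1,\dotsc,x_{m-1}$ we have
\[
\Phi_J(\pi_p\pi_{p+1}\dotsm\pi_{m-1}h)=\Phi_{J\setminus\{j_p\}}(h).
\]
\end{lem}
\begin{proof}
Let $\mathcal R_J$ be the linear functional $x^\mu\mapsto\prod_qR_{j_q}(\mu_q)$. Then $\Phi_J(f)=\mathcal R_J(\Delta_mf)$. If $f$ is a polynomial, every exponent of $x_q$ in $\Delta_mf$ is at least $-(q-1)\ge-(j_q-1)$. The zeros of $R_{j_q}$ therefore give
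\[
\Phi_J(f)=\mathcal R_J\bigl((\Delta_mf)_{\ge0}\bigr).
\]
The Demazure operators preserve polynomials. So the result follows from Lemma \ref{L:truncate} and $R_{j_p}(0)=1$.
\end{proof}

\begin{lem}\label{L:pattern}
Let $u\in S_n$ and $J=\{u(1),\dotsc,u(m)\}=\{j_1<\dotsb<j_m\}$. Define $\sigma\in S_m$ by $u(p)=j_{\sigma(p)}$ for $p\le m$. Then $\Phi_u(h)=\Phi_J(\pi_\sigma h)$ for every polynomial $h$ in $x_1,\dotsc,x_m$.
\end{lem}
\begin{proof}
Any $v\in S_r$ has a length-additive factorization $v=(s_ps_{p+1}\dotsm s_{r-1})\,v'$. Here $p=v(r)$, and $v'\in S_{r-1}$ records the relative order of $v(1),\dotsc,v(r-1)$. Starting from $u$, apply this factorization and Lemma \ref{L:delete} for $r=n,n-1,\dotsc,m+1$. The indices deleted are $u(n),u(n-1),\dotsc,u(m+1)$.
\end{proof}

\subsection{The proof of Proposition \ref{P:rotate}}
We first show that, for $j\in[n]$,
\begin{equation}\label{E:basic}
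\Phi\,\pi_{j-1}\dotsm\pi_1\,\tau=\gamma_j\,\Phi\,\pi_j\dotsm\pi_{n-1}.
\end{equation}
It is enough to test this on a polynomial $h$ in $x_1,\dotsc,x_{n-1}$. Both sides are rational in $\ell$, with no poles on $[0,\infty)$. We may thus assume that $\ell$ is an integer, at least as large as the degree of $h$ in each variable.

Define an involution on Laurent polynomials in $m$ variables by
\[
(\iota_mf)(x_1,\dotsc,x_m)=(x_1\dotsm x_m)^\ell f(x_m^{-1},\dotsc,x_1^{-1}).
\]
It satisfies $\pi_i\iota_m=\iota_m\pi_{m-i}$, and it commutes with multiplication by $\Delta_m$. From \eqref{E:R} we have $R_i(\ell-y)=\gamma_iR_{n+1-i}(y)$. Writing $J^*=\{n+1-j: j\in J\}$, we obtain
\begin{equation}\label{E:dual}
\Phi_J(\iota_mf)=\Bigl(\prod_{j\in J}\gamma_j\Bigr)\Phi_{J^*}(f).
\end{equation}

Let $h'=\iota_{n-1}h$. This is a polynomial in $x_1,\dotsc,x_{n-1}$, and $\tau h=\iota_nh'$. Put $\Gamma=\gamma_1\dotsm\gamma_n$. Then
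\begin{align*}
\Phi(\pi_{j-1}\dotsm\pi_1\tau h)
&=\Gamma\,\Phi(\pi_{n+1-j}\dotsm\pi_{n-1}h') &&\text{by \eqref{E:dual}}\\
&=\Gamma\,\Phi_{[n]\setminus\{n+1-j\}}(h') &&\text{by Lemma \ref{L:delete}}\\
&=\gamma_j\,\Phi_{[n]\setminus\{j\}}(h) &&\text{by \eqref{E:dual}}\\
&=\gamma_j\,\Phi(\pi_j\dotsm\pi_{n-1}h) &&\text{by Lemma \ref{L:delete}.}
\end{align*}
This proves \eqref{E:basic}.

Now let $j=u(1)$. There is a length-additive factorization $u=(s_{j-1}\dotsm s_1)\,v$ with $v(1)=1$. The element $v'=c^{-1}vc$ fixes $n$, and $\pi_v\tau=\tau\pi_{v'}$. By \eqref{E:basic},
\[
\Phi_u\tau=\gamma_j\,\Phi\,\pi_j\dotsm\pi_{n-1}\pi_{v'} .
\]
The factorization $uc=(s_j\dotsm s_{n-1})\,v'$ is length-additive, so the right side equals $\gamma_j\Phi_{uc}$. \qed

\subsection{The proof of Proposition \ref{P:perron}}
Let $\tilde u$ be obtained from $u$ by exchanging its first and last entries. Proposition \ref{P:rotate} and \eqref{E:tau} give
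\begin{equation}\label{E:pi0}
\Phi_u\pi_0=
\begin{cases}
(\gamma_{u(1)}/\gamma_{u(n)})\,\Phi_{\tilde u}&\text{if $u(n)<u(1)$,}\\
\Phi_u&\text{otherwise.}
\end{cases}
\end{equation}
Together with the rule for $\pi_u\pi_i$, this defines a nonnegative matrix $M(\ell)$ such that
\begin{equation}\label{E:M}
\Phi_u\circ(\pi_0+\dotsb+\pi_{n-1})=\sum_{v\in S_n}M_{uv}(\ell)\,\Phi_v .
\end{equation}
Its entries are rational in $\ell$, with no poles on $[0,\infty)$.

\begin{lem}\label{L:irred}
The matrix $M(\ell)$ is irreducible for all $\ell\ge0$.
\end{lem}
\begin{proof}
Write $u$ around a circle. The positive off-diagonal entries correspond to the moves which exchange two neighboring letters, the left one being the smaller. The letter $1$ can always move to the right, and $n-1$ such moves rotate the whole word by one place. So it suffices to connect any two words up to rotation.

This is trivial for $n=2$. For $n>2$, the letter $1$ can be placed in any gap without changing the cyclic order of the other letters. Any move on that shorter cyclic word can therefore be carried out, and the claim follows by induction.
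\end{proof}

\begin{lem}\label{L:root}
For all $\ell\ge0$, the Perron eigenvalue of $M(\ell)$ is $n+\ell$.
\end{lem}
\begin{proof}
By Lemmas \ref{L:basis} and \ref{L:descend}, the $\Phi_u$ form a basis of $A^*$ for large $\ell$. For such $\ell$, Lemma \ref{L:eigen} and \eqref{E:M} show that the coordinates of $\ev$ form a left eigenvector of $M(\ell)$ with eigenvalue $n+\ell$. Hence the rational function $\det(M(\ell)-(n+\ell)I)$ vanishes identically. So $n+\ell$ is an eigenvalue for every $\ell\ge0$.

By the Perron--Frobenius theorem \cite[Chapter 8]{HJ}, the spectral radius $r(\ell)$ is an algebraically simple eigenvalue. It depends continuously on $\ell$. The set
\[
\{\ell\ge0: r(\ell)=n+\ell\}
\]
is therefore closed. It is also open in $[0,\infty)$, since exactly one eigenvalue stays near a simple eigenvalue under a small perturbation. It contains $0$, because all row sums of $M(0)$ equal $n$. Hence it is all of $[0,\infty)$.
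\end{proof}

Let $P(\ell)$ be the left Perron eigenvector of $M(\ell)$, normalized to have sum $1$. Its entries are positive. They are rational functions of $\ell$, since $P(\ell)$ is a normalized row of the adjugate of $(n+\ell)I-M(\ell)$.

For large $\ell$, the coordinate vector of $\ev$ is a multiple of $P(\ell)$. Evaluating at $1\in A$, where $\ev$ and all the $\Phi_u$ take the value $1$, shows that the two vectors are equal. So $\ev=\sum_uP_u(\ell)\Phi_u$ for large $\ell$. Both sides are rational and continuous on $[0,\infty)$, so the identity holds on that whole interval. \qed

\subsection{The proof of Proposition \ref{P:det}}
Let $\{u(1),\dotsc,u(m)\}=\{i_1<\dotsb<i_m\}$. The monomial $x_1^b\dotsm x_m^b$ is symmetric in $x_1,\dotsc,x_m$. For $b\in\N$, Lemma \ref{L:pattern} thus gives
\begin{equation}\label{E:minor}
\Phi_u(x_1^b\dotsm x_m^b)=\det\bigl(R_{i_p}(b+q-p)\bigr)_{p,q=1}^m .
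\end{equation}
For fixed $\ell$ both sides are polynomials in $b$, so \eqref{E:minor} holds for all real $b$. If $a=b=0$, the determinant is $1$. Assume from now on that $a+b>0$.

The diagonal entries $R_{i_p}(b)$ are positive. For $1\le j\le n-1$ put
\[
\eta(j)=\frac{b+j}{a+n-j},
\]
which is positive and increasing in $j$. For $d\ge1$ put
\[
t_d=\frac{a\,(1-a)_{d-1}}{(b+1)_d},\qquad t_{-d}=\frac{b\,(1-b)_{d-1}}{(a+1)_d}.
\]
These numbers are nonnegative. From \eqref{E:R} and $\ell-b=a$ we obtain
\begin{align}
\frac{|R_i(b+d)|}{R_i(b)}&=t_d\prod_{r=0}^{d-1}\eta(i+r)&&(1\le d\le n-i),\label{E:up}\\
\frac{|R_i(b-d)|}{R_i(b)}&=t_{-d}\prod_{r=1}^{d}\eta(i-r)^{-1}&&(1\le d\le i-1).\label{E:down}
\end{align}
Since $p\le i_p\le n-m+p$, these formulas cover all off-diagonal entries in \eqref{E:minor}.

Define $\delta_1=1$ and $\delta_{p+1}=\delta_p\,\eta(i_p)$ for $p<m$, and set
\[
B_{pq}=\frac{\delta_p}{\delta_q}\cdot\frac{R_{i_p}(b+q-p)}{R_{i_p}(b)} .
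\]
Then $B_{pp}=1$, and $\det B$ has the same sign as \eqref{E:minor}. We have $i_p+r\le i_{p+r}$ and $i_p-r\ge i_{p-r}$. As $\eta$ is increasing, the product in \eqref{E:up} with $i=i_p$ is at most $\delta_{p+d}/\delta_p$. Likewise the product in \eqref{E:down} is at most $\delta_{p-d}/\delta_p$. Therefore
\[
|B_{pq}|\le t_{q-p}\qquad(p\ne q).
\]

Let $z_d=a(1-a)_d/(b+1)_d$. Then $z_0=a$ and $z_{d-1}-z_d=(a+b)\,t_d$. Hence
\[
\sum_{d=1}^mt_d=\frac{a-z_m}{a+b}\le\frac a{a+b},
\]
with strict inequality if $a>0$. In the same way $\sum_{d=1}^mt_{-d}\le b/(a+b)$, with strict inequality if $b>0$. So $\sum_{q\ne p}|B_{pq}|<1$ for every $p$.

It follows that $I+s(B-I)$ is strictly diagonally dominant, and hence invertible, for $0\le s\le1$. By continuity $\det B>0$. \qed

\section{Consequences of the main theorem}

\subsection{Key polynomials with real exponents}
For $w\in S_n$ and $\la\in\R^n$, let $\kappa_{w,\la}(x)=\pi_wx^\la$, regarded now as a function on $\R_{>0}^n$. It is real analytic, since divided differences preserve analytic functions.

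\begin{cor}\label{C:orthant}
Let $\la_1\ge\dotsb\ge\la_n$, with at most two non-integral differences $\la_i-\la_{i+1}$. Then $\kappa_{w,\la}(x)\ge0$ for all $w\in S_n$ and all $x\in\R_{>0}^n$.
\end{cor}
\begin{proof}
Multiplying by a power of $x_1\dotsm x_n$, we may assume that $\la_n=0$. Suppose first that $x_1<\dotsb<x_n$. By homogeneity we may also assume that $x_1>1$.

The operator $\pi_w$ is linear over symmetric polynomials, so it is a sum of operators $h\mapsto f\,\partial_{w_0}(gh)$ with $f,g$ polynomials. Hence there is a finite expansion
\[
\Delta_n\,\pi_wx^\mu=\sum_{v\in S_n}\sum_{\beta\in\Z^n}C_{v,\beta}\,x^{v\mu+\beta}\qquad(\mu\in\R^n),
\]
with coefficients independent of $\mu$.

For a large integer $L$, put $j_p=\lfloor L(x_p-1)\rfloor$, so that $j_1<\dotsb<j_n$. Choose $N>j_n$ and $u\in S_N$ with $u(p)=j_{w(p)}$ for $p\le n$. Apply Lemma \ref{L:pattern} in rank $N$, and let $\ell\to\infty$ using Lemma \ref{L:descend}. This gives
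\[
f_u(\mu_1,\dotsc,\mu_n,0,\dotsc,0)=\sum_{v,\beta}C_{v,\beta}\prod_{p=1}^n\binom{(v\mu)_p+\beta_p+j_p-1}{j_p-1},
\]
first for $\mu\in\N^n$, and then for real $\mu$ by polynomiality.

Take $\mu=\la+(L,\dotsc,L)$. The left side is positive by Theorem \ref{T:main}. For fixed real $y$ we have
\[
\binom{L+y+j_p-1}{j_p-1}\Big/\binom{L+j_p-1}{j_p-1}\longrightarrow x_p^{\,y}\qquad(L\to\infty).
\]
Therefore $\Delta_n(x)\,\kappa_{w,\la}(x)\ge0$. Since $\Delta_n(x)>0$, the corollary holds for increasing $x$.

Now let $y=x_i/x_{i+1}<1$, and let $w'$ be the longer of $w$ and $s_iw$. The definition of $\pi_i$ gives
\[
\kappa_{w,\la}(s_ix)=(1-y)\,\kappa_{w',\la}(x)+y\,\kappa_{w,\la}(x).
\]
Induction on the number of inversions of $x$ proves the result for all $x$ with distinct entries. The general case follows by continuity.
\end{proof}

\subsection{Nonnegative coefficients}
Corollary \ref{C:hilbert} yields a weak form of the conjecture in \cite{AA} for two-step flag manifolds.

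\begin{cor}
Let $w\in S_n$, and let $\la$ be an integral dominant weight with at most three distinct entries. Then $(1+t)^Nf_w(t\la)$ has nonnegative coefficients for all large $N$.
\end{cor}
\begin{proof}
The polynomial $f_w(t\la)$ is positive on $[0,\infty)$, so P\'olya's theorem \cite[Section 2.24]{HLP} applies to its homogenization.
\end{proof}

Along a single fundamental weight $\omega_k$ no extra factor is needed. The next statement does not use Theorem \ref{T:main}.

\begin{prop}
For every $w\in S_n$ and every integral dominant weight $\mu$, the polynomial $f_w(\mu+t\omega_k)$ has nonnegative coefficients in $t$.
\end{prop}
\begin{proof}
By Lemma \ref{L:chev}, it is a nonnegative combination of the polynomials $f_v(t\omega_k)$ with $v\in S_n$. By standard monomial theory for the Grassmannian, $f_v(t\omega_k)$ counts plane partitions of a fixed shape with entries in $\{0,\dotsc,t\}$. So it is the order polynomial of a Young diagram evaluated at $t+1$. That order polynomial has nonnegative coefficients by \cite{FMP}.
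\end{proof}

\section{Examples}

\subsection{The case $n=2$}
Let $a_1=\la_1-\la_2$ and $a_0=\ell-a_1$. Then
\[
\Phi_{12}(x^\la)=\frac{a_0+1}{\ell+1},\qquad \Phi_{21}(x^\la)=a_1+1.
\]
We have $\gamma_2=\gamma_1^{-1}=\ell+1$, and
\[
M(\ell)=\begin{pmatrix}1&1\\(\ell+1)^2&1\end{pmatrix},\qquad P(\ell)=\frac1{\ell+2}\,(\ell+1,\,1).
\]
The Perron eigenvalue is $2+\ell$. Proposition \ref{P:perron} reduces to the identity $(a_0+1)+(a_1+1)=\ell+2$.

\subsection{The case $n=3$}
Put $Q=(\ell+1)(\ell+2)/2$, so that $(\gamma_1,\gamma_2,\gamma_3)=(Q^{-1},1,Q)$. Up to the normalizing factor $(\ell+2)(\ell+3)^2/2$, the Perron vector is as follows.
\[
\begin{array}{c|cccccc}
u&123&132&213&231&312&321\\ \hline
P_u&(\ell+1)Q&2Q&2Q&\ell+1&\ell+1&2
\end{array}
\]
Take $\la=(a+b,b,0)$ and $\ell=a+b$. Then $\Phi_u(x^\la)=\gamma_{u(1)}R_{u(2)}(b)$.

Let $w=s_1s_2=231$. We have $\pi_u\pi_w=\pi_{231}$ for $u=123$ and $u=213$, and $\pi_u\pi_w=\pi_{321}$ for the other four elements. The expansion is therefore
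\[
f_w(\la)=\frac{\ell+1}{\ell+3}\cdot\frac{(b+1)(b+2)}2+\frac2{\ell+3}\cdot\frac{(\ell+2)(a+1)(b+1)}2 .
\]
This simplifies to $(b+1)(2a+b+2)/2$, which agrees with the direct count $\sum_{j=0}^b(a+j+1)$.

\subsection{Failure in indefinite type}
Consider the simply-laced Kac--Moody algebra whose diagram is a star with center $0$ and $N$ leaves, and let $w=s_1\dotsm s_Ns_0$. For $t\in\N$ the Demazure character formula gives
\[
\dim V_w(t\La_0)=\sum_{j=0}^t(j+1)^N .
\]
This is Stanley's example of an Ehrhart polynomial which can have a negative coefficient; see \cite{LT}. For even $N\ge2$ it equals
\[
\frac{B_{N+1}(t)}{N+1}+t^N+(t+1)^N,
\]
where $B_{N+1}$ is the Bernoulli polynomial. The values $B_{N+1}(1/4)$ and $B_{N+1}(3/4)$ have opposite signs, and their absolute value is asymptotic to $2(N+1)!/(2\pi)^{N+1}$. So for large even $N$ the dimension polynomial is negative at $t=1/4$ or at $t=3/4$. Thus Theorem \ref{T:main} does not extend to all Kac--Moody algebras, even with a single non-integral coordinate.

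\begin{thebibliography}{FMP}

\bibitem[AA]{AA} P.~Alexandersson and E.~Alhajjar, \emph{Ehrhart positivity and Demazure characters}, in: Algebraic and geometric combinatorics on lattice polytopes, World Scientific, 2019, 56--71.

\bibitem[BMP]{BMP} J.~Blasiak, J.~Morse, and A.~Pun, \emph{Demazure crystals and the Schur positivity of Catalan functions}, Invent. Math. \textbf{236} (2024).

\bibitem[FM]{FM} P.~Ferrari and J.~Martin, \emph{Stationary distributions of multi-type totally asymmetric exclusion processes}, Ann. Probab. \textbf{35} (2007).

\bibitem[FMP]{FMP} L.~Ferroni, A.~Morales, and G.~Panova, \emph{Skew shapes, Ehrhart positivity and beyond}, arXiv:2503.16403.

\bibitem[FL]{FL} A.~Fu and A.~Lascoux, \emph{Non-symmetric Cauchy kernels for the classical groups}, J. Combin. Theory Ser. A \textbf{116} (2009).

\bibitem[HLP]{HLP} G.~H.~Hardy, J.~E.~Littlewood, and G.~P\'olya, \emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

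\bibitem[HJ]{HJ} R.~Horn and C.~Johnson, \emph{Matrix analysis}, 2nd ed., Cambridge University Press, 2013.

\bibitem[JM]{JM} K.~Jochemko and K.~Menon, \emph{Ehrhart positivity for marked order polytopes}, arXiv:2604.08394.

\bibitem[Ku]{Ku} S.~Kumar, \emph{Kac--Moody groups, their flag varieties and representation theory}, Progress in Mathematics 204, Birkh\"auser, 2002.

\bibitem[La]{La} T.~Lam, \emph{The shape of a random affine Weyl group element and random core partitions}, Ann. Probab. \textbf{43} (2015).

\bibitem[LS]{LS} C.~Lenart and M.~Shimozono, \emph{Equivariant $K$-Chevalley rules for Kac--Moody flag manifolds}, Amer. J. Math. \textbf{136} (2014).

\bibitem[LT]{LT} F.~Liu and A.~Tsuchiya, \emph{Stanley's non-Ehrhart-positive order polytopes}, Adv. in Appl. Math. \textbf{108} (2019).

\bibitem[PR]{PR} H.~Pittie and A.~Ram, \emph{A Pieri--Chevalley formula in the $K$-theory of a $G/B$-bundle}, Electron. Res. Announc. Amer. Math. Soc. \textbf{5} (1999).

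\bibitem[Ri]{Ri} K.~Rietsch, \emph{Totally positive Toeplitz matrices and quantum cohomology of partial flag varieties}, J. Amer. Math. Soc. \textbf{16} (2003).

\bibitem[Sa]{Sa} Y.~Sanderson, \emph{On the connection between Macdonald polynomials and Demazure characters}, J. Algebraic Combin. \textbf{11} (2000).

\end{thebibliography}

\end{document}
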